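\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Collapsing of torus fibred Calabi-Yau manifolds]
{A Short Proof of Collapsing for Torus Fibred Calabi-Yau Manifolds}
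\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gross-Tosatti-Zhang on Ricci--flat
K\"ahler metrics that shrink the fibers of a holomorphic torus fibration: off
the singular fibers they converge smoothly to a metric on the base, their
curvature stays locally bounded, and the rescaled fibers become flat. The main
step is a weighted Schwarz lemma on the local universal cover. We need neither
the explicit semi-flat metrics nor the earlier work on adiabatic limits from
which the known proofs start, and the manifold need not be projective. The
description of the Gromov-Hausdorff limits follows quickly.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a Calabi-Yau manifold of dimension $n$, that is, a compact connected
K\"ahler manifold whose real first Chern class is zero. By Yau's theorem
\cite{Ya1}, its Ricci--flat K\"ahler metrics are parametrized by its K\"ahler
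cone. If $M$ is fibred and the K\"ahler class tends to a class pulled back from
the base, then these metrics collapse. This was discovered by Gross-Wilson
\cite{GW} for elliptic $K3$ surfaces, and was extended to all dimensions, at
the level of potentials, by Tosatti \cite{To1}. For torus fibers,
Gross-Tosatti-Zhang \cite{GTZ} showed that the collapse is smooth and has
bounded curvature away from the singular fibers. Our purpose is to give a
simpler proof of their theorem.

The setting is that of \cite{GTZ}. We fix a Ricci--flat K\"ahler metric
$\omega_M$ on $M$ and a holomorphic map $f$ from $M$ to a compact K\"ahler
manifold $(Z,\omega_Z)$. We suppose that $f$ has connected fibers and that
$N=f(M)$ is a normal variety of dimension $m$, with $0<m<n$, and we put
$r=n-m$. Let $S\subset M$ be the union of the fibers over the singular points
of $N$ and over the critical values of $f$. It is a proper analytic subvariety,
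and $f$ is a proper submersion from $M\backslash S$ onto the connected manifold
$N_0=N\backslash f(S)$. We write $M_y=f^{-1}(y)$ and
\[
\omega_N=\omega_Z|_{N_0},\qquad \omega_0=f^*\omega_Z,\qquad
\omega_t=\omega_0+t\omega_M\quad (0<t\leq 1).
\]
The Ricci--flat metric in the class $[\omega_t]$ has the form
$\ti\omega_t=\omega_t+\ddbar\vp_t$ with $\sup_M\vp_t=0$, and
\begin{equation}\label{ma}
\ti\omega_t^n=c_t\,t^{r}\omega_M^n,\qquad
\lim_{t\to0}c_t=c_0:=\binom nm
\frac{\int_M\omega_0^m\wedge\omega_M^r}{\int_M\omega_M^n}>0.
\end{equation}
The Weil-Petersson form on $N_0$ is defined locally by
\begin{equation}\label{wp}
\omega_{\rm WP}=-\ddbar\log\int_{M_y}(\mn)^{r^2}\Omega_y\wedge\ov{\Omega_y},
\end{equation}
where $\Omega_y$ is a holomorphic volume form on $M_y$ that depends
holomorphically on $y$.

\begin{theorem}\label{main1}
Suppose that some fiber $M_y$, $y\in N_0$, is a complex torus. Then all of them
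are, and the following statements hold.
\begin{enumerate}
\item[(a)] There is a K\"ahler metric $\omega$ on $N_0$ with
$\Ric(\omega)=\omega_{\rm WP}$ such that $\ti\omega_t\to f^*\omega$ in
$C^\infty_{\rm loc}(M\backslash S,\omega_M)$ as $t\to0$.
\item[(b)] For each compact $K\subset M\backslash S$ we have
$\sup_K|\mathrm{Sec}(\ti\omega_t)|\leq C_K$, with $C_K$ independent of $t$.
\item[(c)] Let $\omega_{SF,y}$ be the flat K\"ahler metric on $M_y$ in the
class of $\omega_M|_{M_y}$. Then $t^{-1}\ti\omega_t|_{M_y}\to\omega_{SF,y}$
smoothly as $t\to0$, uniformly for $y$ in compact subsets of $N_0$.
\end{enumerate}
\end{theorem}

For projective $M$ this is \cite[Theorem 1.1]{GTZ}. Hein-Tosatti \cite{HT}
removed projectivity, and theirs is the simplest earlier proof that we know.
Part (a) has since been established for arbitrary fibers \cite{HT3}, following
\cite{TWY,HT2}, by considerably harder arguments; see the survey \cite{To2}.

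The proofs in \cite{GTZ,HT} rest on three ingredients. The first is the local
uniform equivalence of $\ti\omega_t$ and $\omega_t$. It is obtained in
\cite{To1} from an $L^\infty$ estimate for a Monge-Amp\`ere equation on each
fiber, followed by a maximum principle argument involving the fiber integrals
of $\vp_t$. The second is the identification of the limit, also from
\cite{To1}, which uses the theory of weak solutions of a degenerate
Monge-Amp\`ere equation on $N$. The third is a semi-flat form with an exact
scaling law, built from a period map into the Siegel upper half-space. A
$\de\db$-lemma for abelian fibrations is used in \cite{GTZ} as well, and was
eliminated from the higher order estimates in \cite{HT}.

None of these is needed here. As in \cite{GTZ}, we lift $\ti\omega_t$ to the
universal cover $B\times\CC^r$ of the fibration over a ball and stretch the
second factor. We then compare the lifted metric directly with the Euclidean
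metric. The latter is flat, so the Chern-Lu inequality has no curvature term to
be absorbed. It is not invariant under the deck group, but this costs only a
factor $1+|w|^2$, $w\in\CC^r$, which we build into the test function. The
resulting estimate (Proposition \ref{c2}) takes the place of the first and
third ingredients, and to our knowledge it is new. Once it is known, averaging
over the torus action gives the shape of the metric, and an integration by
parts with smooth forms on $M$ takes the place of the second ingredient.

Apart from classical facts, the only result that we quote is the estimate of
Demailly-Pali \cite{DP} and Eyssidieux-Guedj-Zeriahi \cite{EGZ}:
\begin{equation}\label{c0}
\sup_M|\vp_t|\leq C\qquad\text{for all }0<t\leq1.
\end{equation}
It holds for arbitrary fibers and is also an input of \cite{To1,GTZ,HT}. A PDE
proof is given in \cite{GPT}.

Several other steps have earlier sources. Lemma \ref{schwarz} is due to
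Song-Tian \cite{ST} and Tosatti \cite{To1}, and Lemma \ref{ck} is Calabi's
third order estimate, localized as in \cite{SW,HT}. We include their short
proofs. Averaging over collapsing directions is a familiar device \cite{CFG},
and Datar-Jacob-Zhang \cite[Appendix A]{DJZ} deduced from \cite{GTZ} an
expansion with a much smaller error than the one in Lemma \ref{block}. The
integration by parts is modelled on Calabi's uniqueness proof \cite{Ca}.

We also recover the second theorem of \cite{GTZ}. Their proof uses the
renormalized limit measure of Cheeger-Colding, and we use volume comparison on
$M$ instead. For stronger results on these limits see \cite{STZ,Sz}.

\begin{theorem}\label{main2}
Under the hypothesis of Theorem \ref{main1}, let the compact metric space
$(X,d_X)$ be the Gromov-Hausdorff limit of $(M,\ti\omega_{t_k})$ for some
sequence $t_k\to0$. Then there is a homeomorphism $\phi$ from $N_0$ onto an
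open dense subset $X_0\subset X$ such that every point of $N_0$ has a
neighborhood on which $d_X(\phi(y_1),\phi(y_2))=d_\omega(y_1,y_2)$.
\end{theorem}

Section \ref{cover} sets up the stretched coordinates. Section \ref{est}
contains the proof of Theorem \ref{main1}, and Section \ref{gh} that of
Theorem \ref{main2}. Constants denoted by $C$ never depend on $t$.

\section{Stretched coordinates}\label{cover}

In this section we recall the local form of a family of tori, and record two
elementary properties of the Euclidean metric on its universal cover.

The fibers over $N_0$ are mutually diffeomorphic, and they are Calabi-Yau by
adjunction. If one is a torus, then each has $r$ independent holomorphic
$1$-forms. By Bochner's formula these are parallel for a Ricci--flat metric, so
the Albanese map is a covering and the fiber is a torus.

Fix $y_0\in N_0$ and a holomorphic section $\sigma$ of $f$ near $y_0$. Since
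$h^0(M_y,TM_y)=r$ is constant, Grauert's base change theorem gives holomorphic
vertical vector fields $\xi_1,\dots,\xi_r$ near $M_{y_0}$ that restrict to a
basis of the translation fields on each fiber. For $z\in\CC^r$ let $p(y,z)$ be
the image of $\sigma(y)$ under the time one flow of $\sum z_a\xi_a$. Then $p$
is a local biholomorphism, and $p(y,\cdot)$ identifies $M_y$ with
$\CC^r/\Lambda_y$ for a lattice $\Lambda_y$. By the implicit function theorem,
a basis of $\Lambda_{y_0}$ extends to holomorphic functions
$\lambda_1(y),\dots,\lambda_{2r}(y)\in\Lambda_y$. These form a basis of
$\Lambda_y=\pi_1(M_y)$, because the corresponding loops vary continuously and
$f$ is locally trivial as a smooth fibration.

Choose coordinates centered at $y_0$ such that all of this is defined over a
neighborhood of the closure of the unit ball $B$, and put $U=f^{-1}(B)$. For
$x\in\RR^{2r}$ let
\[
P(y)x=\sum_jx_j\lambda_j(y),\qquad \tau_x(y,z)=(y,z+P(y)x).
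\]
Thus $P(y):\RR^{2r}\to\CC^r$ is a real linear isomorphism. The maps $\tau_x$
are commuting biholomorphisms of $B\times\CC^r$ with Jacobian determinant $1$,
and those with $x\in\ZZ^{2r}$ form the deck group of $p:B\times\CC^r\to U$.
Hence they induce an action $T_x$ of $\RR^{2r}/\ZZ^{2r}$ on $U$ by
biholomorphisms, which is the translation action on each fiber.

Following \cite{GTZ}, we set
\[
p_t(y,w)=p\bigl(y,w/\sqrt t\,\bigr),\qquad \hat\omega_t=p_t^*\ti\omega_t.
\]
Then $\hat\omega_t$ is a Ricci--flat K\"ahler metric on $B\times\CC^r$, and
\begin{equation}\label{equiv}
T_x\circ p_t=p_t\circ\tau_{\sqrt t\,x}.
\end{equation}
Let $\delta=\delta_B+\delta_{\CC^r}=\ddbar|y|^2+\ddbar|w|^2$ be the Euclidean
metric.

\begin{lemma}\label{eucl}
There are a constant $C_0$ and a positive function $h$ on $B$, with $\log h$
pluriharmonic, such that on all of $B\times\CC^r$ and for all $0<t\leq1$,
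\begin{gather}
\delta\leq C_0(1+|w|^2)\,p_t^*\omega_t,\label{comp}\\
\hat\omega_t^n=c_t\,h(y)\,\delta^n.\label{vol}
\end{gather}
\end{lemma}

\begin{proof}
The map $(y,x)\mapsto p(y,P(y)x)$ identifies $\ov B\times\RR^{2r}/\ZZ^{2r}$
with $\ov U$. By compactness, $|dx|^2\leq C\omega_M$ and
$|dy|^2\leq C\omega_0$ as quadratic forms on $U$. Differentiating
$w=\sqrt t\,P(y)x$ gives $dw=\sqrt t\,P\,dx+(dP)P^{-1}w$, so
\[
|dw|^2\leq Ct|dx|^2+C|w|^2|dy|^2.
\]
This proves \eqref{comp}.

Next write $p^*\omega_M^n=h\,\delta^n$. As $\omega_M$ is Ricci--flat, $\log h$
is pluriharmonic. The deck transformations preserve $\delta^n$, so
$\log h(y,\cdot)$ is $\Lambda_y$-periodic and therefore constant. Hence
$p_t^*\omega_M^n=t^{-r}h(y)\,\delta^n$, and \eqref{vol} follows from
\eqref{ma}.
\end{proof}

\section{A priori estimates and convergence}\label{est}

In this section we bound $\hat\omega_t$ to all orders and deduce Theorem
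\ref{main1}. For a K\"ahler metric $\alpha$ we write
$\Delta_\alpha=\tr_\alpha\ddbar$. We use the Chern-Lu inequality \cite{Lu,Ya2}
in the following form. If $\alpha$ is Ricci--flat and $F$ is a holomorphic map
into a K\"ahler manifold $(Y,\beta)$, then wherever $dF\neq0$ we have
\begin{equation}\label{cl}
\Delta_\alpha\log\tr_\alpha F^*\beta\geq-\kappa\tr_\alpha F^*\beta.
\end{equation}
Here $\kappa\geq0$ depends only on an upper bound for the bisectional curvature
of $\beta$, and $\kappa=0$ if $\beta$ is flat. This is a pointwise inequality
and requires no completeness.

\begin{lemma}\label{schwarz}
On $M$ we have $\tr_{\ti\omega_t}\omega_0\leq C$.
\end{lemma}

\begin{proof}
Let $e=\tr_{\ti\omega_t}\omega_0$. Since
$\Delta_{\ti\omega_t}\vp_t=n-\tr_{\ti\omega_t}\omega_t\leq n-e$, inequality
\eqref{cl} for $f:M\to Z$ gives
\[
\Delta_{\ti\omega_t}\bigl(\log e-(\kappa+1)\vp_t\bigr)\geq e-n(\kappa+1).
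\]
So $e\leq n(\kappa+1)$ at a maximum point of $\log e-(\kappa+1)\vp_t$, and
\eqref{c0} then bounds $e$ everywhere.
\end{proof}

The next estimate is the main step of the proof.

\begin{proposition}\label{c2}
For each compact $K\subset B\times\CC^r$ there is a constant $C_K$ such that
$C_K^{-1}\delta\leq\hat\omega_t\leq C_K\delta$ on $K$ for all $0<t\leq1$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_{\hat\omega_t}$ and $\hat\vp_t=\vp_t\circ p_t$, and put
\[
v=\tr_{\hat\omega_t}\delta,\qquad u=\tr_{\hat\omega_t}p_t^*\omega_t,\qquad
\chi=1-|y|^2,\qquad \rho=1+|w|^2.
\]
By \eqref{comp} we have $v\leq C_0\rho u$. Moreover
\[
\Delta\log v\geq0,\qquad \Delta\hat\vp_t=n-u,\qquad
\Delta\log\rho\leq C_0u,\qquad \Delta\log\chi\geq-C\chi^{-2}.
\]
The first of these is \eqref{cl} for the identity map into
$(B\times\CC^r,\delta)$, and the second is the definition of $\vp_t$. The third
holds because $\Delta\log\rho\leq\Delta\rho/\rho\leq v/\rho$. The fourth
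follows from $\ddbar\log\chi\geq-\chi^{-2}\delta_B$ and Lemma \ref{schwarz}.

Let $A=2C_0+1$ and consider the positive function
\[
H=\chi^2\rho^{-2}e^{-A\hat\vp_t}\,v.
\]
The relations above and \eqref{c0} give
\begin{equation}\label{H}
\Delta\log H\geq u-C\chi^{-2},\qquad H\leq C\chi^2u/\rho.
\end{equation}
For each fixed $t$ the function $u$ is bounded, since it is the pullback of the
smooth function $\tr_{\ti\omega_t}\omega_t$ on $M$. So $H$ tends to zero
uniformly as $|y|\to1$ or $|w|\to\infty$, and it attains its maximum. At a
maximum point the first inequality in \eqref{H} gives $\chi^2u\leq C$, and then
the second gives $H\leq C$. Therefore
\[
v\leq C\rho^2\chi^{-2}\qquad\text{on }B\times\CC^r.
\]
On $K$ this bounds the eigenvalues of $\hat\omega_t$ with respect to $\delta$
from below. Their product is $c_th$ by \eqref{vol}, so they are also bounded
from above.
\end{proof}

\begin{lemma}\label{ck}
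For each compact $K\subset B\times\CC^r$ and each $k\geq0$ we have
$\|\hat\omega_t\|_{C^k(K,\delta)}\leq C_{K,k}$ for all $0<t\leq1$.
\end{lemma}

\begin{proof}
Let $g_{i\bar j}$ be the coefficients of $\hat\omega_t$, and let $\Gamma$ be
the difference between its connection and the Euclidean one. Norms, $\nabla$
and $\Delta$ refer to $\hat\omega_t$. Ricci-flatness gives
\begin{equation}\label{sys}
\Delta g_{i\bar j}=g^{a\bar d}g^{c\bar b}\,\de_ig_{a\bar b}\,
\de_{\bar j}g_{c\bar d},\qquad
\Delta|\Gamma|^2=|\nabla\Gamma|^2+|\ov\nabla\Gamma|^2.
\end{equation}
The first equation is $\de_i\de_{\bar j}\log\det g=0$ written out, and the
second is Calabi's identity for a flat background \cite{Ya1,PSS}.

Take a cutoff function $\zeta\geq0$ equal to $1$ on $K$, with support in an
open set $K'\Subset B\times\CC^r$, and apply Proposition \ref{c2} on $\ov{K'}$.
The first equation gives $\Delta\tr_\delta\hat\omega_t\geq C^{-1}|\Gamma|^2$.
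The second gives
\[
\begin{split}
\Delta(\zeta^2|\Gamma|^2)&\geq\zeta^2(|\nabla\Gamma|^2+|\ov\nabla\Gamma|^2)
-C\zeta|\Gamma|(|\nabla\Gamma|+|\ov\nabla\Gamma|)-C|\Gamma|^2\\
&\geq-C|\Gamma|^2.
\end{split}
\]
Thus $\zeta^2|\Gamma|^2+C'\tr_\delta\hat\omega_t$ is subharmonic on $K'$ for a
large uniform $C'$, and it is uniformly bounded on $\de K'$. This proves the
case $k=1$. The first equation in \eqref{sys} now has locally uniformly
Lipschitz coefficients and a locally uniformly bounded right hand side.
Interior $W^{2,q}$ estimates bound $g$ in $C^{1,\gamma}_{\rm loc}$, and
repeated use of the Schauder estimates \cite{GT} bounds all higher derivatives.
\end{proof}

From now on $O(\sqrt t)$ stands for a term whose $C^k$ norm on $K$ is at most
$C_{K,k}\sqrt t$, for every $k$ and every compact subset $K$ of its domain. Let
$\underline\vp_t(y)$ be the mean of $\vp_t$ over $M_y$ for the translation
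invariant measure, and put $\alpha_t=\omega_N+\ddbar\underline\vp_t$ on $N_0$.
We denote by $\hat g_t(y,w)$, $a_t(y)$ and $G(y)$ the Hermitian matrices of
$\hat\omega_t$, $\alpha_t$ and $\omega_{SF,y}$ in the coordinates $(y,w)$, $y$
and $z$ respectively.

\begin{lemma}\label{block}
As functions of $(y,z)\in B\times\CC^r$,
\begin{equation}\label{diag}
\hat g_t(y,\sqrt t\,z)=\begin{pmatrix}a_t(y)&0\\0&G(y)\end{pmatrix}+O(\sqrt t).
\end{equation}
\end{lemma}

\begin{proof}
For a form $\beta$ on $U$ let $\av\beta=\int_{[0,1]^{2r}}T_x^*\beta\,dx$. Each
$T_x$ is holomorphic and preserves the fibers, so
$\av{\ti\omega_t}=f^*\alpha_t+t\av{\omega_M}$. The maps $\tau_{\sqrt t\,x}$
differ from the identity by $O(\sqrt t)$, uniformly for $x\in[0,1]^{2r}$. Hence
$\tau_{\sqrt t\,x}^*\hat\omega_t=\hat\omega_t+O(\sqrt t)$ by Lemma \ref{ck}.
Integrating in $x$ and using \eqref{equiv}, we get
\begin{equation}\label{avg}
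\hat\omega_t=p_t^*f^*\alpha_t+t\,p_t^*\av{\omega_M}+O(\sqrt t).
\end{equation}
The restriction of $\av{\omega_M}$ to $M_y$ is translation invariant and
cohomologous to $\omega_M|_{M_y}$, so it equals $\omega_{SF,y}$. The matrix of
$t\,p_t^*\av{\omega_M}$ at the point $(y,\sqrt t\,z)$ is therefore
\[
\begin{pmatrix}tE_{11}(y,z)&\sqrt t\,E_{12}(y,z)\\
\sqrt t\,E_{21}(y,z)&G(y)\end{pmatrix},
\]
where the $E_{ij}$ are blocks of the fixed form $p^*\av{\omega_M}$. Since the
substitution $w=\sqrt t\,z$ does not increase derivatives, \eqref{diag} follows
from \eqref{avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (b) and (c)]
It suffices to work over $\{|y|\leq\frac12\}$. There is a fixed $R$ such that
every point of $M$ over this set is $p(y,z)=p_t(y,\sqrt t\,z)$ for some
$|z|\leq R$. By Proposition \ref{c2} and Lemma \ref{ck}, the curvature of
$\hat\omega_t=p_t^*\ti\omega_t$ is uniformly bounded on
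$\{|y|\leq\frac12,\ |w|\leq R\}$. This is (b).

The matrix of $p^*\ti\omega_t$ at $(y,z)$ is
\begin{equation}\label{back}
D_t\,\hat g_t(y,\sqrt t\,z)\,D_t,\qquad D_t=\diag(I_m,\sqrt t\,I_r).
\end{equation}
By \eqref{diag}, its lower right block divided by $t$ is $G(y)+O(\sqrt t)$.
This is (c).
\end{proof}

We turn to (a). By \eqref{back} and Lemma \ref{ck}, the forms $\ti\omega_t$ are
bounded in $C^k_{\rm loc}(M\backslash S)$ for every $k$. By \eqref{back} and
\eqref{diag},
\begin{equation}\label{base}
\ti\omega_t=f^*\alpha_t+O(\sqrt t)\qquad\text{on }M\backslash S.
\end{equation}
In particular $a_t$ is locally bounded. Taking determinants in \eqref{diag} and
using \eqref{vol}, we find that
\begin{equation}\label{mu}
\alpha_t^m\to\mu:=\frac{c_0\,h}{\det G}\,\delta_B^m\qquad\text{as }t\to0.
\end{equation}
As the $\alpha_t$ are defined on all of $N_0$, so is the volume form $\mu$. The
fiber volume $V=\int_{M_y}\omega_M^r$ does not depend on $y$, and
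\begin{equation}\label{V}
V=\det G(y)\int_{\CC^r/\Lambda_y}\delta_{\CC^r}^r.
\end{equation}
Integrating $p^*\omega_M^n=\binom nm h\,\delta_B^m\wedge\delta_{\CC^r}^r$ along
the fibers thus gives $c_0f_*(\omega_M^n)=\binom nm V\mu$. With the value of
$c_0$ in \eqref{ma}, this yields
\begin{equation}\label{mass}
\int_{M\backslash S}f^*\mu\wedge\omega_M^r=V\int_{N_0}\mu
=\int_M\omega_0^m\wedge\omega_M^r.
\end{equation}

\begin{lemma}\label{cauchy}
The $1$-forms $d\vp_t$ converge in $L^2_{\rm loc}(M\backslash S,\omega_M)$ as
$t\to0$.
\end{lemma}

\begin{proof}
By \eqref{base} and \eqref{mu}, the positive volume forms
$\nu_t=\ti\omega_t^m\wedge\omega_M^r$ converge pointwise on $M\backslash S$ to
$f^*\mu\wedge\omega_M^r$. Their masses $\int_M\omega_t^m\wedge\omega_M^r$
converge to the mass of this limit, by \eqref{mass}. So the $\nu_t$ converge in
$L^1(M)$ by Scheff\'e's lemma.

For $s,t\in(0,1]$ put
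\[
\psi=\vp_t-\vp_s,\qquad
\Theta=\sum_{j=0}^{m-1}\ti\omega_t^j\wedge\ti\omega_s^{m-1-j}\wedge\omega_M^r.
\]
The form $\Theta$ is closed and positive, and
$\nu_t-\nu_s=(\ddbar\psi+(t-s)\omega_M)\wedge\Theta$. By Stokes' theorem,
\[
\int_M\mn\de\psi\wedge\db\psi\wedge\Theta
=\int_M\psi\,(\nu_s-\nu_t)+(t-s)\int_M\psi\,\omega_M\wedge\Theta.
\]
The right hand side tends to zero as $s,t\to0$, because $|\psi|\leq C$ by
\eqref{c0} and the cohomological quantity $\int_M\omega_M\wedge\Theta$ is
bounded. On the left, Lemma \ref{schwarz} gives
$\Theta\geq C^{-1}\omega_0^{m-1}\wedge\omega_M^r$. This fixed
$(n-1,n-1)$-form is strictly positive on $M\backslash S$: there $\omega_0$ has
rank $m$, hence rank at least $m-1$ on every complex tangent hyperplane. So the
left hand side controls $\int_K|d\psi|^2_{\omega_M}\omega_M^n$ for each compact
$K\subset M\backslash S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (a)]
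By Lemma \ref{cauchy}, the forms $\ti\omega_t=\omega_t+\ddbar\vp_t$ converge as
currents on $M\backslash S$. They are locally bounded in every $C^k$, so they
converge in $C^\infty_{\rm loc}$. Pulling \eqref{base} back by local sections
of $f$, we see that the $\alpha_t$ converge in $C^\infty_{\rm loc}(N_0)$ to a
closed semipositive $(1,1)$-form $\omega$, and then that
$\ti\omega_t\to f^*\omega$. By \eqref{mu} we have $\omega^m=\mu>0$, so $\omega$
is K\"ahler. Finally, $\log h$ is pluriharmonic, so \eqref{mu} and \eqref{V}
give
\[
\Ric(\omega)=\ddbar\log\det G
=-\ddbar\log\int_{\CC^r/\Lambda_y}\delta_{\CC^r}^r.
\]
This is \eqref{wp} with $\Omega_y=dz_1\wedge\dots\wedge dz_r$.
\end{proof}

\section{Gromov-Hausdorff limits}\label{gh}

In this section we deduce Theorem \ref{main2}. Let $d_t$ be the distance
function of $(M,\ti\omega_t)$.

\begin{lemma}\label{dist}
Each $y\in N_0$ has an open neighborhood $W\subset N_0$ such that
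$d_t(q,q')\to d_\omega(f(q),f(q'))$ as $t\to0$, uniformly for
$q,q'\in f^{-1}(W)$.
\end{lemma}

\begin{proof}
Choose $b>0$ so that the closed $\omega$-ball $K\subset N_0$ of radius $4b$
about $y$ is compact, and let $W$ be the concentric open ball of radius $b$. On
$f^{-1}(K)$ we have
\begin{equation}\label{pinch}
(1-\ve_t)f^*\omega\leq\ti\omega_t\leq f^*\omega+\ve_t\omega_M
\end{equation}
for some $\ve_t\to0$. The upper bound follows from Theorem \ref{main1} (a). For
the lower bound, let $a$ be the matrix of $\omega$. The matrices in
\eqref{diag} converge locally uniformly to the positive definite matrix
$\diag(a,G)$, so they are at least $(1-\ve_t)\diag(a,0)$, and we apply
\eqref{back}.

Let $q,q'\in f^{-1}(W)$ and $\ell=d_\omega(f(q),f(q'))<2b$. The projection of a
path from $q$ to $q'$ either stays in $K$, or has $\omega$-length at least $3b$
before it leaves $K$. In both cases \eqref{pinch} shows that the path has
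$\ti\omega_t$-length at least $\sqrt{1-\ve_t}\,\ell$. Conversely, $f(q)$ and
$f(q')$ are joined by a geodesic of length $\ell$ in $K$. Lift it horizontally
with respect to $\omega_M$, starting at $q$, and continue to $q'$ inside the
fiber. This can be done with uniformly bounded $\omega_M$-length, so
\eqref{pinch} gives $d_t(q,q')\leq\ell+C\sqrt{\ve_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{schwarz}, the maps $f:(M,d_{t_k})\to(Z,\omega_Z)$ are uniformly
Lipschitz. After passing to a subsequence, the Arzel\`a-Ascoli theorem gives a
continuous map $F:X\to N$ such that $f(q_k)\to F(x)$ whenever $q_k\in M$
converges to $x\in X$. Taking all the $q_k$ in one fiber shows that $F$ is
surjective. The set $X_0=F^{-1}(N_0)$ is open. For $W$ as in Lemma \ref{dist}
we have
\[
d_X(x,x')=d_\omega(F(x),F(x'))\qquad\text{for all }x,x'\in F^{-1}(W).
\]
So $F:X_0\to N_0$ is bijective and is a local isometry, and we let $\phi$ be
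its inverse.

It remains to show that $X_0$ is dense. The diameters of $(M,d_{t_k})$ converge
to that of $X$, so they are bounded by some $D$. By \eqref{ma}, all the
$\ti\omega_t$ have the same normalized volume measure, namely that of
$\omega_M$. Given $0<\ve<D$, the Bishop-Gromov inequality shows that every
$d_{t_k}$-ball of radius $\ve$ has measure at least $(\ve/D)^{2n}$. Since $S$
has measure zero, there is a compact set $L\subset M\backslash S$ whose
complement has measure less than this. Hence $L$ meets every such ball. Now let
$x\in X$, take $q_k\to x$, and choose $q_k'\in L$ with
$d_{t_k}(q_k,q_k')<\ve$. A subsequence of the $q_k'$ converges to a point
$x'\in X$ with $d_X(x,x')\leq\ve$ and $F(x')\in f(L)\subset N_0$. Thus
$x'\in X_0$, and $X_0$ is dense.
\end{proof}

\end{document}
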